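\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[mathscr]{eucal}

\newcommand{\R}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\dist}{dist}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}
\title[A short proof for rough vortex filaments]
{The evolution of a rough vortex filament: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bessaih, Gubinelli and Russo proved that the regularized vortex filament
equation has a unique local solution starting from any closed H\"older
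rough path of index greater than $1/3$, and hence from almost every
Brownian loop. We give a short, self-contained proof under the same
hypotheses. The difference between the velocities of two nearby loops in
$\R^3$ is the velocity induced by a single loop in $\R^6$ through a small
kernel. Therefore the bound which gives a meaning to the equation already
shows that it is a locally Lipschitz ordinary differential equation.
\end{abstract}
\maketitle

\section{Introduction}

This note gives a simpler proof of the theorem of Bessaih, Gubinelli and
Russo~\cite{BGR} on the motion of an irregular \emph{vortex filament}.
When the vorticity of an ideal fluid is carried by a closed curve $Y$, the
curve moves with the velocity that it induces through the Biot--Savart
law:
\begin{equation}\label{eq:filament}
 \frac{\partial}{\partial t}Y(t)_\xi
 =\int_0^1 A\bigl(Y(t)_\xi-Y(t)_\eta\bigr)\,d_\eta Y(t)_\eta,
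 \qquad \xi\in[0,1].
\end{equation}
The Biot--Savart kernel is singular, so one takes for $A$ a regular
matrix field. The basic example, due to Rosenhead~\cite{Rosenhead}, is
\[
 A(x)v=-\frac{\Gamma}{4\pi}\,\frac{x\wedge v}{(|x|^2+\mu^2)^{3/2}},
 \qquad \Gamma,\mu>0 .
\]

For curves of Sobolev class $H^1$, local solutions were constructed by
Berselli and Bessaih~\cite{BB}, and global ones, for suitable kernels, by
Berselli and Gubinelli~\cite{BG}. The random filaments suggested by
Chorin~\cite{Chorin} and Gallavotti~\cite{Gallavotti} lead to curves of
infinite length. These were treated in~\cite{BGR} with the rough paths of
Lyons~\cite{Lyons} and the controlled paths of
Gubinelli~\cite{Gubinelli}. The main result, \cite[Theorem~3]{BGR}, is
local existence and uniqueness for a rough initial loop of H\"older index
$\gamma>1/3$. Brze\'zniak, Gubinelli and Neklyudov~\cite{BGN} rely on
this theorem to obtain global solutions for geometric rough paths and a
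class of kernels containing Rosenhead's. Bessaih, Coghi and
Flandoli~\cite{BCF} use a different method, based on flows, but it is set
up for currents of finite mass and does not cover rough loops. We know of
no proof of the rough theorem other than that of~\cite{BGR}.

That proof has two parts. The first bounds the right-hand side $G_A(Y)$
of~\eqref{eq:filament} in a space of controlled paths. The second and
longer part compares two loops $Y$ and $\wt Y$. It uses the Lipschitz
estimate of~\cite{Gubinelli} for the composition of controlled paths with
functions, then estimates for $A(x-Y)-A(x-\wt Y)$ and for the derivatives
of the difference of the two velocity fields, and finally a contraction
computation \cite[Lemmas~5, 7 and~9]{BGR}.

We show that the second part is a special case of the first. The
expression $G_A(Y)$ is linear in the kernel $A$, and it makes sense for
loops in any dimension. If two loops are at distance $\eps$, write
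$\wt Y=Y+\eps H$ and regard $Z=(Y,H)$ as one loop in $\R^6$. Then
\begin{equation}\label{eq:key}
 G_A(\wt Y)-G_A(Y)=G_B(Z),
\end{equation}
where $B$ is the $3\times6$ matrix field
\begin{equation}\label{eq:B}
 B(y,h)=\bigl(\,A(y+\eps h)-A(y),\ \ \eps A(y+\eps h)\,\bigr).
\end{equation}
The loop $Z$ has size of order one and the kernel $B$ has size of order
$\eps$. So the a priori bound in $\R^6$ is the Lipschitz estimate in
$\R^3$, and the Picard--Lindel\"of theorem finishes the proof. None of
the comparison estimates listed above is needed. From rough path theory
we use only the two bounds without which~\eqref{eq:filament} cannot be
written down, and we prove both.

The function spaces and the a priori bound are those
of~\cite{Gubinelli,BGR}. The idea of adjoining a rescaled difference as
an extra coordinate appears in Lyons' proof that Picard iterates converge
for rough differential equations; see~\cite{Lyons} and
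\cite[Chapter~5]{LCL}. Our contribution is the identity~\eqref{eq:key},
which moves the whole difference into the kernel.

Sec.~\ref{sec:model} describes the equation and the spaces.
In Sec.~\ref{sec:evolution} we prove existence and uniqueness, for the
rough case and the Young case $\gamma>1/2$ at once. We then show that the
same doubling of coordinates gives Lipschitz dependence on the initial
rough path. Sec.~\ref{sec:random} recalls the application to Brownian
loops. Appendix~\ref{sec:app} contains the proofs of the standard lemmas.

\section{The Model}
\label{sec:model}

\subsection{The evolution equation}

A \emph{loop} is a continuous path $Z:[0,1]\to\R^m$ with $Z_0=Z_1$. For a
loop $Z$ and a kernel $B:\R^m\to\R^{3\times m}$ we put
\begin{equation}\label{eq:VG}
 V_B^Z(x)=\int_0^1B(x-Z_\eta)\,dZ_\eta,
 \qquad G_B(Z)_\xi=V_B^Z(Z_\xi).
\end{equation}
The integral is defined in Sec.~\ref{sec:integrals}. For $m=3$ and a
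fixed kernel $A$, the Cauchy problem for~\eqref{eq:filament} reads
\begin{equation}\label{eq:integrated}
 Y(t)=X+\int_0^tG_A(Y(s))\,ds .
\end{equation}

Vectors and tensors carry Euclidean norms, and $M^*$ is the transpose of
$M$. For a function $\varphi$ on $\R^m$ let
\[
 \norm{\varphi}_{C^k(r)}=\sum_{j=0}^k\ \sup_{|x|\le r}|\nabla^j\varphi(x)|,
 \qquad
 \norm{\varphi}_{C^k}=\sup_{r>0}\norm{\varphi}_{C^k(r)} .
\]

\subsection{The functional space framework}

The increments of a path are written $Y_{\xi\eta}=Y_\eta-Y_\xi$. For
increments, and for any other function $R$ on $[0,1]^2$, set
$\norm{R}_\alpha=\sup_{\xi\ne\eta}|R_{\xi\eta}|/|\eta-\xi|^\alpha$. Let
$\CC^\gamma(\R^m)$ be the space of loops with $\norm{Y}_\gamma<\infty$.
We treat two cases together, labelled by an integer $n$.

\smallskip
\emph{The Young case: $n=1$ and $\gamma>1/2$.} Here
$E^m=\CC^\gamma(\R^m)$, with the norm
$\norm{Y}=\norm{Y}_\infty+\norm{Y}_\gamma$.

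\smallskip
\emph{The rough case: $n=2$ and $\gamma>1/3$.} Here we fix a
\emph{$\gamma$-rough path} $\XX=(X,\XX^2)$. This means that
$X\in\CC^\gamma(\R^d)$ and that $\XX^2:[0,1]^2\to\R^{d\times d}$
satisfies $\norm{\XX^2}_{2\gamma}<\infty$ and
\begin{equation}\label{eq:chen}
 \XX^2_{\xi\eta}-\XX^2_{\xi\rho}-\XX^2_{\rho\eta}
 =X_{\xi\rho}\otimes X_{\rho\eta}.
\end{equation}
It need not be geometric. The space $E^m=\DD_X(\R^m)$ of
\emph{controlled loops} consists of the pairs $(Y,Y')$, with $Y$ a loop
in $\R^m$ and $Y':[0,1]\to\R^{m\times d}$, such that
\[
 \norm{Y}=\norm{Y}_\infty+\norm{Y'}_\infty+\norm{Y'}_\gamma
 +\norm{R^Y}_{2\gamma}<\infty,
 \qquad R^Y_{\xi\eta}=Y_{\xi\eta}-Y'_\xi X_{\xi\eta}.
\]
We write $Y$ for the pair, $X$ for $(X,\id)$, and $\varphi(Y)$ for
$(\varphi(Y),\nabla\varphi(Y)Y')$. Note that
$\norm{Y}_\gamma\le(1+\norm{X}_\gamma)\norm{Y}$.

\smallskip
In both cases $E^m$ is a Banach space, since Cauchy sequences converge
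uniformly and H\"older bounds pass to the limit. Constants $C$ depend
only on $\gamma$, on the dimensions and, if $n=2$, on an upper bound for
$\norm{X}_\gamma+\norm{\XX^2}_{2\gamma}$. Constants $C_r$ may also depend
on $r$.

\section{Evolution for $\gamma>1/3$}
\label{sec:evolution}

\subsection{Path-integrals}
\label{sec:integrals}

The next two lemmas give a meaning to~\eqref{eq:VG}. They are
standard~\cite{Young,Gubinelli} and are proved in
Appendix~\ref{sec:app}.

\begin{lemma}\label{lem:comp}
If $\varphi$ is of class $C^n$ and $Y\in E^m$ has $\norm{Y}\le r$, then
\[
 \norm{\varphi(Y)}\le C_r\norm{\varphi}_{C^n(r)} .
\]
\end{lemma}

\begin{lemma}\label{lem:int}
For $Z,Y\in E^1$ let
\[
 \Xi_{\xi\eta}=
 \begin{cases}
  Z_\xi Y_{\xi\eta}&\text{if }n=1,\\
  Z_\xi Y_{\xi\eta}+Z'_\xi\,\XX^2_{\xi\eta}\,(Y'_\xi)^*&\text{if }n=2.
 \end{cases}
\]
The sums $\sum_i\Xi_{\xi_i\xi_{i+1}}$ over partitions of $[\xi,\eta]$
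converge as the mesh tends to zero. Their limit
\[
 \int_\xi^\eta Z\,dY=\Xi_{\xi\eta}+Q_{\xi\eta}(Z,Y)
\]
satisfies $|Q_{\xi\eta}(Z,Y)|\le C\norm{Z}\norm{Y}(\eta-\xi)^\theta$,
where $\theta=(n+1)\gamma>1$. In particular $\int_0^1Z\,dY$ is a bounded
bilinear form on $E^1$.
\end{lemma}

Matrices are integrated against vectors componentwise. Thus $V_B^Z$ is
defined for $B\in C^n$ and $Z\in E^m$, and $G_B(Z)=V_B^Z(Z)$ belongs to
$E^3$ as soon as $V_B^Z\in C^n$. The integral of a constant along a loop
vanishes, so \emph{we assume from now on that $A(0)=0$}. Then
\begin{equation}\label{eq:A}
 \norm{A}_{C^k(r)}\le(1+r)\norm{\nabla A}_{C^{k-1}},\qquad k\ge1 .
\end{equation}

A \emph{solution} on $[0,T]$ is a bounded map $Y:[0,T]\to E^3$ for
which~\eqref{eq:integrated} holds at every $t$ and every $\xi$. In the
rough case this is, as in~\cite{BGR}, an equation for pairs. Its second
component is
\[
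 Y(t)'_\xi=\id+\int_0^t\nabla V_A^{Y(s)}(Y(s)_\xi)\,Y(s)'_\xi\,ds .
\]

\subsection{Local existence and uniqueness}

The following statement is \cite[Theorem~3]{BGR} for $n=2$, and
\cite[Theorem~1]{BGR} for $n=1$.

\begin{theorem}\label{th:main}
Let $n=1$ and $X\in\CC^\gamma(\R^3)$ with $\gamma>1/2$, or let $n=2$ and
let $(X,\XX^2)$ be a $\gamma$-rough path in $\R^3$ with $\gamma>1/3$.
Suppose that $\norm{\nabla A}_{C^{2n}}<\infty$. Then there is $T_0>0$
such that, for every $T\le T_0$, equation~\eqref{eq:integrated} has
exactly one solution on $[0,T]$. This solution belongs to
$C^1([0,T],E^3)$ and satisfies $\norm{Y(t)-X}\le1$.

The time $T_0$ depends only on $\gamma$ and on upper bounds for
$\norm{\nabla A}_{C^{2n-1}}$, for $\norm{X}_\infty+\norm{X}_\gamma$ and,
if $n=2$, for $\norm{\XX^2}_{2\gamma}$.
\end{theorem}

\begin{proof}
By Lemmas~\ref{lem:bound} and~\ref{lem:lip} below, $G_A:E^3\to E^3$ is
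bounded and Lipschitz on bounded sets. Let $r\ge\norm{X}+1$. By
Lemma~\ref{lem:bound} and~\eqref{eq:A}, on the closed unit ball centred
at $X$ we have
\[
 \norm{G_A(Y)}\le M:=1+C_r\norm{\nabla A}_{C^{2n-1}} .
\]
Put $T_0=1/M$. On $[0,T_0]$ the Picard iterates for $\dot Y=G_A(Y)$,
$Y(0)=X$, stay in this ball. The $k$-th and $(k+1)$-th differ by at most
$(Lt)^k/k!$, where $L$ is the Lipschitz constant on the ball. So they
converge to a $C^1$ solution on all of $[0,T_0]$.

Now let $Y$ be any solution. Each term in the norm of $E^3$ is a supremum
over linear expressions in finitely many point values, and these commute
with the integral in~\eqref{eq:integrated}. Hence
\[
 \norm{Y(t)-Y(s)}\le4|t-s|\sup_u\norm{G_A(Y(u))}.
\]
So $Y$ is continuous, and~\eqref{eq:integrated} holds with a Riemann
integral in $E^3$. If $Y$ and $\wt Y$ are two solutions bounded by some
$r$, with arbitrary initial values in $E^3$, then Lemma~\ref{lem:lip} and
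Gronwall's inequality give
\begin{equation}\label{eq:gronwall}
 \norm{\wt Y(t)-Y(t)}\le
 \exp\bigl(C_r\norm{\nabla A}_{C^{2n}}\,t\bigr)\,\norm{\wt Y(0)-Y(0)} .
\end{equation}
This proves uniqueness.
\end{proof}

The first of the two lemmas is the a priori bound of~\cite{BGR}, stated
in any dimension.

\begin{lemma}\label{lem:bound}
Let $B:\R^m\to\R^{3\times m}$ be of class $C^{2n}$ and let $Z\in E^m$
with $\norm{Z}\le r$. Then $V_B^Z$ is of class $C^n$, and
\[
 \norm{G_B(Z)}\le C_r\norm{B}_{C^{2n}(2r)} .
\]
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:comp} and~\ref{lem:int}, the linear map
$\ell(\varphi)=\int_0^1\varphi(Z)\,dZ$ satisfies
$|\ell(\varphi)|\le C_r\norm{\varphi}_{C^n(r)}$. The derivatives of $B$
of order at most $2n$ are uniformly continuous on compact sets, so
$x\mapsto B(x-\cdot)$ is $n$ times continuously differentiable with
respect to $\norm{\cdot}_{C^n(r)}$. Therefore
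$V_B^Z(x)=\ell(B(x-\cdot))$ is of class $C^n$, with
$\partial^\alpha V_B^Z(x)=\ell((\partial^\alpha B)(x-\cdot))$ for
$|\alpha|\le n$. This gives
$\norm{V_B^Z}_{C^n(r)}\le C_r\norm{B}_{C^{2n}(2r)}$. Now apply
Lemma~\ref{lem:comp} to $\varphi=V_B^Z$.
\end{proof}

\begin{lemma}\label{lem:lip}
If $Y,\wt Y\in E^3$ have norm at most $r$, then
\[
 \norm{G_A(\wt Y)-G_A(Y)}\le C_r\norm{\nabla A}_{C^{2n}}\norm{\wt Y-Y} .
\]
\end{lemma}

\begin{proof}
We may assume that $\eps=\norm{\wt Y-Y}\in(0,2r]$. Put
$H=(\wt Y-Y)/\eps$ and $Z=(Y,H)\in E^6$, so that $\norm{Z}\le r+1$. The
linear maps
\begin{equation}\label{eq:P}
 P(y,h)=y,\qquad \wt P(y,h)=y+\eps h
\end{equation}
send $Z$ to $Y$ and $\wt Y$, and the kernel~\eqref{eq:B} is
$B(z)=A(\wt Pz)\wt P-A(Pz)P$.

By the chain rule, $(\varphi\circ P)(Z)=\varphi(Y)$ and
$(\varphi\circ\wt P)(Z)=\varphi(\wt Y)$ for every $\varphi\in C^n$; in
the rough case these are equalities of pairs. Since the integral is
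bilinear, for $z\in\R^6$ we get
\begin{align*}
 V_B^Z(z)&=\int_0^1A(\wt Pz-\wt Y)\,d(\wt PZ)-\int_0^1A(Pz-Y)\,d(PZ)\\
 &=V_A^{\wt Y}(\wt Pz)-V_A^Y(Pz).
\end{align*}
Composing both sides with $Z$ gives $G_B(Z)=G_A(\wt Y)-G_A(Y)$ in $E^3$,
which is~\eqref{eq:key}.

A partial derivative of order at most $2n$ of either block
in~\eqref{eq:B} has one of the forms
\[
 \partial^\alpha A(y+\eps h)-\partial^\alpha A(y),
 \qquad
 \eps^j\,(\partial^\alpha A)(y+\eps h),
\]
with $|\alpha|\le2n$ and $1\le j\le 2n+1$. The mean value theorem
and~\eqref{eq:A} therefore give
$\norm{B}_{C^{2n}(2r+2)}\le C_r\,\eps\,\norm{\nabla A}_{C^{2n}}$. Apply
Lemma~\ref{lem:bound} with $m=6$.
\end{proof}

\subsection{Dependence on the initial condition}

Nothing in this subsection is needed for Theorem~\ref{th:main}. In the
Young case, Lipschitz dependence on $X$ \cite[Theorem~2]{BGR} is already
contained in~\eqref{eq:gronwall}. In the rough case a change of $\XX$
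changes the space $\DD_X$. We reduce to~\eqref{eq:gronwall} by doubling
the reference path.

A controlled loop $Y$ is lifted to a rough path $\YY=(Y,\YY^2)$ by
setting, for $\xi\le\eta$,
\begin{equation}\label{eq:lift}
 \YY^2_{\xi\eta}=\int_\xi^\eta(Y-Y_\xi)\otimes dY
 =Y'_\xi\,\XX^2_{\xi\eta}\,(Y'_\xi)^*
 +\bigl(Q_{\xi\eta}(Y^i,Y^j)\bigr)_{i,j}
\end{equation}
and $\YY^2_{\eta\xi}=Y_{\xi\eta}\otimes Y_{\xi\eta}-\YY^2_{\xi\eta}$.
Let
\[
 \dist(\XX,\wt\XX)=\norm{X-\wt X}_\gamma+\norm{\XX^2-\wt\XX^2}_{2\gamma}.
\]
The next result is \cite[Theorem~4]{BGR}.

\begin{theorem}\label{th:dep}
Let $\gamma>1/3$, $r>0$ and $\norm{\nabla A}_{C^4}<\infty$. The solutions
starting from $\gamma$-rough paths within distance $r$ of $(0,0)$ exist
up to a common time $T_0=T_0(\gamma,r,\norm{\nabla A}_{C^3})$. Any two of
them satisfy
\[
 \sup_{t\le T_0}\dist\bigl(\YY(t),\wt\YY(t)\bigr)\le L\dist(\XX,\wt\XX),
\]
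where $L$ depends only on $\gamma$, $r$ and $\norm{\nabla A}_{C^4}$.
\end{theorem}

We use a weak form of the extension theorem of Lyons and
Victoir~\cite{LV}, proved in Appendix~\ref{sec:app}. Joint lifts of a
rough path and a direction of perturbation were used earlier by Qian and
Tudor~\cite{QT}.

\begin{lemma}\label{lem:ext}
For $f,g\in\CC^{1/3}(\R^3)$ there is a function $\II=\II(f,g)$ on
$[0,1]^2$ such that
\[
 \II_{\xi\eta}-\II_{\xi\rho}-\II_{\rho\eta}=f_{\xi\rho}\otimes g_{\rho\eta},
 \qquad \norm{\II}_{2/3}\le C\norm{f}_{1/3}\norm{g}_{1/3}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{th:dep}]
Translations commute with the evolution and do not affect $\dist$, so let
$X_0=\wt X_0=0$. Theorem~\ref{th:main} gives a common $T_0$ and a common
bound for the solutions. We may assume that
$\eps=\dist(\XX,\wt\XX)>0$. Below, $O(\eps)$ is uniform in $t\le T_0$,
and it is enough to estimate areas for $\xi\le\eta$.

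If $\gamma>1/2$, the area terms in the sums of Lemma~\ref{lem:int} vanish
in the limit. Then $Y$ and $\wt Y$ are solutions in the Young sense and
their areas are Young integrals. The claim follows
from~\eqref{eq:gronwall} and Lemma~\ref{lem:int} with $n=1$.

Let $\gamma\le1/2$. Put $H=(\wt X-X)/\eps$, $W=(X,H)$ and
\[
 \WW^2=\begin{pmatrix}
 \XX^2&\quad\eps^{-1}(\wt\XX^2-\XX^2)-\II(H,X)-\eps\,\II(H,H)\\[2pt]
 \II(H,X)&\II(H,H)
 \end{pmatrix}.
\]
Expanding $\wt X=X+\eps H$ shows that $(W,\WW^2)$
satisfies~\eqref{eq:chen}, and $\norm{W}_\gamma+\norm{\WW^2}_{2/3}$ is
bounded in terms of $r$. By Remark~\ref{rem:area} in the Appendix,
Lemma~\ref{lem:int} holds in $\DD_W$ with $\theta=\gamma+2/3$. Hence
Lemmas~\ref{lem:bound} and~\ref{lem:lip} and the
estimate~\eqref{eq:gronwall} hold there too.

With $P,\wt P$ as in~\eqref{eq:P} we have
\[
 X=PW,\quad \XX^2=P\,\WW^2P^*,\qquad
 \wt X=\wt PW,\quad \wt\XX^2=\wt P\,\WW^2\wt P^* .
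\]
So the maps $(Y,Y')\mapsto(Y,Y'P)$ and
$(\wt Y,\wt Y')\mapsto(\wt Y,\wt Y'\wt P)$ embed $\DD_X$ and
$\DD_{\wt X}$ boundedly in $\DD_W$. They preserve remainders,
compositions and the terms $\Xi$ of Lemma~\ref{lem:int}. Both solutions
thus solve the same equation in $\DD_W$. Their initial values differ by
$(\wt P-P)W$, whose norm is at most $3\eps$. By~\eqref{eq:gronwall} they
stay at distance $O(\eps)$ in $\DD_W$.

In particular $\norm{\wt Y-Y}_\gamma=O(\eps)$. Also
$\norm{\wt Y'-Y'}_\infty=O(\eps)$, because $\wt Y'-Y'$ is the first block
of $\wt Y'\wt P-Y'P$. On the right of~\eqref{eq:lift}, the first term is
trilinear in $(Y',\XX^2,Y')$. The second is bilinear on $\DD_W$ and is
bounded by Lemma~\ref{lem:int}, with $\theta>2\gamma$. Hence
$\norm{\wt\YY^2-\YY^2}_{2\gamma}=O(\eps)$.
\end{proof}

\section{Random vortex filaments}
\label{sec:random}

We recall from \cite[Sec.~5]{BGR} how Theorem~\ref{th:main} applies to
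random loops. Let $\beta$ be a Brownian motion in $\R^3$, let
$1/3<\gamma<1/2$, and let
$\mathbb{B}^2_{\xi\eta}=\int_\xi^\eta\beta_{\xi\rho}\otimes d\beta_\rho$
in the It\^o or the Stratonovich sense. Almost surely
$(\beta,\mathbb{B}^2)$ satisfies~\eqref{eq:chen} and
$\norm{\beta}_\gamma+\norm{\mathbb{B}^2}_{2\gamma}<\infty$
\cite[Chapter~3]{FH}. The Brownian loop is $X=\beta+h$ with
$h_\xi=-\xi\beta_1$. Set
\[
 \XX^2_{\xi\eta}=\mathbb{B}^2_{\xi\eta}
 +\int_\xi^\eta\bigl(h_{\xi\rho}\otimes d\beta_\rho
 +\beta_{\xi\rho}\otimes dh_\rho+h_{\xi\rho}\otimes dh_\rho\bigr).
\]
Since $h$ is linear, the added terms are Riemann--Stieltjes integrals of
size $O(|\eta-\xi|^{1+\gamma})$, and $(X,\XX^2)$ is a $\gamma$-rough
path. So if $\norm{\nabla A}_{C^4}<\infty$, as for Rosenhead's kernel,
almost every Brownian loop with the chosen area has a unique local
evolution. Theorem~\ref{th:main} applies equally to the fractional
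Brownian loops of Hurst index greater than $1/3$ constructed in
\cite[Sec.~5]{BGR}.

\appendix
\section{Proofs of some lemmas}
\label{sec:app}

\subsection{Proof of Lemma~\ref{lem:comp}}

The loop $Y$ stays in the ball of radius $r$, and
$\norm{Y}_\gamma\le Cr$. For $n=1$ the claim follows from the mean value
theorem. For $n=2$ let $Z=\varphi(Y)$. The bounds on $\norm{Z}_\infty$
and $\norm{Z'}_\infty$ are immediate, and
\begin{align*}
 Z'_{\xi\eta}&=\bigl(\nabla\varphi(Y_\eta)-\nabla\varphi(Y_\xi)\bigr)Y'_\eta
   +\nabla\varphi(Y_\xi)Y'_{\xi\eta},\\
 R^Z_{\xi\eta}&=\bigl(\varphi(Y_\eta)-\varphi(Y_\xi)
   -\nabla\varphi(Y_\xi)Y_{\xi\eta}\bigr)+\nabla\varphi(Y_\xi)R^Y_{\xi\eta}.
\end{align*}
Taylor's formula gives
$\norm{Z'}_\gamma+\norm{R^Z}_{2\gamma}\le C_r\norm{\varphi}_{C^2(r)}$.
\qed

\subsection{Proof of Lemma~\ref{lem:int}}

This is the sewing argument of~\cite{Gubinelli,FdlP}, carried out with
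Young's method of removing points~\cite{Young}. For $\xi\le\rho\le\eta$
let $\Delta=\Xi_{\xi\rho}+\Xi_{\rho\eta}-\Xi_{\xi\eta}$. If $n=1$, then
$\Delta=Z_{\xi\rho}Y_{\rho\eta}$. If $n=2$, then~\eqref{eq:chen} gives
\begin{equation}\label{eq:defect}
\begin{split}
 \Delta={}&R^Z_{\xi\rho}Y_{\rho\eta}
 +(Z'_\xi X_{\xi\rho})\bigl(Y'_{\xi\rho}X_{\rho\eta}+R^Y_{\rho\eta}\bigr)\\
 &+Z'_{\xi\rho}\,\XX^2_{\rho\eta}\,(Y'_\rho)^*
 +Z'_\xi\,\XX^2_{\rho\eta}\,(Y'_{\xi\rho})^* .
\end{split}
\end{equation}
In both cases $|\Delta|\le K(\eta-\xi)^\theta$ with
$K=C\norm{Z}\norm{Y}$.

Let $S(\pi)$ be the sum over a partition $\pi$ of $[\xi,\eta]$. If $\pi$
has $N\ge1$ interior points, the two neighbours of one of them are at
most $2(\eta-\xi)/N$ apart. Removing that point changes the sum by at
most $K(2(\eta-\xi)/N)^\theta$. Removing all interior points in this way,
we find
\begin{equation}\label{eq:young}
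 |S(\pi)-\Xi_{\xi\eta}|
 \le2^\theta K(\eta-\xi)^\theta\sum_{N\ge1}N^{-\theta}
 =CK(\eta-\xi)^\theta .
\end{equation}
If $\pi'$ refines $\pi$, apply~\eqref{eq:young} on each interval of $\pi$
to get $|S(\pi')-S(\pi)|\le CK|\pi|^{\theta-1}$, where $|\pi|$ is the
mesh. Any two partitions have a common refinement, so the sums converge
as $|\pi|\to0$. The bound on $Q$ is the limit of~\eqref{eq:young}.
\qed

\begin{remark}\label{rem:area}
The area appears only in the last two terms of~\eqref{eq:defect}. If we
assume a bound on $\norm{\XX^2}_{2/3}$ in place of
$\norm{\XX^2}_{2\gamma}$, then $|\Delta|\le K(\eta-\xi)^\theta$ with
$\theta=\gamma+2/3>1$, and the lemma holds with this $\theta$. This is
used only for Theorem~\ref{th:dep}.
\end{remark}

\subsection{Proof of Lemma~\ref{lem:ext}}

We use a dyadic paraproduct, as in~\cite{GIP}. By homogeneity assume
$\norm{f}_{1/3},\norm{g}_{1/3}\le1$. Let $f^k,g^k$ be the piecewise
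linear interpolations of $f,g$ at the multiples of $2^{-k}$. They are
uniformly within $2^{-k/3}$ of $f,g$, and their Lipschitz constants are
at most $2^{2k/3}$. Put
\[
 u^k=g^{k+1}-g^k,\qquad \Pi=\sum_{k\ge0}f^k\otimes u^k,\qquad
 \II_{\xi\eta}=\Pi_{\xi\eta}-f_\xi\otimes g_{\xi\eta}.
\]
The algebraic identity follows by substitution. Since $g$ is a loop,
$g^0$ is constant, and so
\[
 \II_{\xi\eta}=\sum_{k\ge0}
 \bigl(f^k_{\xi\eta}\otimes u^k_\eta+(f^k_\xi-f_\xi)\otimes u^k_{\xi\eta}\bigr).
\]
Let $\delta=|\eta-\xi|$. The $k$-th term is at most $C2^{k/3}\delta$ if
$2^{-k}>\delta$, and at most $C2^{-k/3}\delta^{1/3}$ otherwise. Summing
the two geometric series gives $|\II_{\xi\eta}|\le C\delta^{2/3}$.
\qed

\end{document}
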